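\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=27mm]{geometry}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Mal'cev's embedding problem\\ and subgroups of first Betti number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mal'cev asked whether the group ring of a left-orderable group embeds in a division ring. In positive characteristic this is open even for locally indicable groups, and it fails for diffuse groups. We prove that a crossed product of a division ring with a locally indicable group has a Hughes-free division ring of fractions as soon as its restrictions to the finitely generated subgroups of first Betti number one do. In particular, every crossed product embeds if each nontrivial finitely generated subgroup is infinite cyclic or maps onto \(\Z^2\). This covers the fundamental groups of all \(2\)-complexes with negative immersions. The proof uses no rank function and no approximation by quotients. It expands a rational expression along a character and shows that the vanishing of the expansion is locally constant on the character sphere. Mal'cev's problem itself remains open.
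\end{abstract}

\noindent{\small\textit{Keywords}\quad crossed product, division ring, locally indicable group, Conradian order, negative immersions}

\section{Introduction}

Mal'cev and Neumann embedded the group ring of a bi-ordered group in a division ring of series \cite{Mal,Neu}. Problem~1.6 of the Kourovka Notebook asks whether a one-sided order is enough \cite{Kou}. Mghirbi and Douglas have shown that the absence of zero divisors is not enough. For each prime \(p\) they construct a diffuse group whose group algebra in characteristic \(p\) embeds in no division ring \cite{MD}. They leave Problem~1.6 open.

In positive characteristic that problem is open already for \emph{locally indicable} groups, in which every nontrivial finitely generated subgroup maps onto \(\Z\). It is conjectured that all crossed products of such groups have Hughes-free division rings of fractions; see \cite{JZ,FGS}. We show that only one kind of subgroup can obstruct this.

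For a finitely generated group \(H\) put \(b_1(H)=\dim\Hom(H,\R)\). If \(b_1(H)=1\), the two epimorphisms \(H\to\Z\) have the same kernel, which we call \(N(H)\). For a crossed product \(R=E*G\) and \(H\le G\), write \(R_H=E*H\).

\begin{maintheorem}[The criterion]\label{thm:A}
Let \(R=E*G\) be a crossed product of a division ring \(E\) with a locally indicable group \(G\). The following are equivalent.
\begin{enumerate}
\item \(R\) has a Hughes-free division ring of fractions.
\item \(R_H\) has one for every finitely generated \(H\le G\) with \(b_1(H)=1\).
\item \(R_{N(H)}\) has one for every finitely generated \(H\le G\) with \(b_1(H)=1\).
\end{enumerate}
\end{maintheorem}

There is no restriction on the characteristic, on the action on \(E\), or on the twisting. Condition (iii) can be fed back into the theorem. This gives a hypothesis on the group alone.

\begin{maintheorem}[Embeddings in every characteristic]\label{thm:B}
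Let \(G\) be a locally indicable group with no infinite sequence of finitely generated subgroups \(H_0,H_1,\ldots\) such that
\begin{equation}\label{eq:chain}
 b_1(H_j)=1,\qquad H_{j+1}\le N(H_j)\qquad(j\ge0).
\end{equation}
Then every crossed product of a division ring with \(G\) has a Hughes-free division ring of fractions. This applies to every group whose nontrivial finitely generated subgroups are all infinite cyclic or map onto \(\Z^2\).
\end{maintheorem}

These results fall short of a solution of Problem~1.6, even for locally indicable groups. They say nothing about the integral form of Problem~1.5, also left open in \cite{MD}. Section~\ref{sec:open} isolates the step that is missing for a general locally indicable group.

\subsection*{Why a second character helps}

Jaikin-Zapirain and L\'opez-\'Alvarez embedded the group algebra of every locally indicable group over a field of characteristic zero \cite{JL}. Their induction on rational expressions starts from the von Neumann rank, which has no known substitute in positive characteristic. Results in arbitrary characteristic have used a bi-order, amenable quotients, extensions, special cube complexes or graphs of groups \cite{Hu72,JZ,FS,FGS}. Gr\"ater showed that a Hughes-free division ring, when it exists, is realized by operators on ordered series \cite{Gra}. We use the same operators to prove existence.

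A rational expression \(f\) over \(H\) can be expanded along a nonzero character \(\chi:H\to\R\). As in Higman's argument for zero divisors \cite{Hig}, the coefficients are simpler than \(f\). By induction each is zero or invertible, and hence so is the expansion. The difficulty is that \(f\) might vanish along one character and be invertible along another.

Consider \((1+x+y)^{-1}\) with commuting \(x,y\). It has three expansions, one for each vertex of its Newton triangle. Two of them refine the common expansion
\[
 \sum_{k\ge0}(-y)^k(1+x)^{-k-1},
\]
which belongs to the edge between their vertices. Comparing them is therefore a question about the simpler coefficients along that edge. In general the same mechanism shows that
\begin{equation}\label{eq:null-set}
 \{\chi\ne0:\ f\text{ vanishes along }\chi\}
\end{equation}
is open and closed in \(\Hom(H,\R)\setminus\{0\}\). This space is connected when \(b_1(H)\ge2\). When \(b_1(H)=1\) it consists of two rays, and we compare them in an Ore field.

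\subsection*{What the induction has to preserve}

First, invertibility over a subgroup must give invertibility over the whole group. We therefore keep track of leading terms and use Dubrovin's inversion theorem \cite{Dub87,Dub00}, as Gr\"ater does. Second, the coefficients must really be simpler. We use an ordinal version of the complexity and source subgroups of Dicks, Herbera and S\'anchez \cite{DHS}. Third, one expansion must stay valid under small changes of the order. For this we keep its support in finitely many translates of a finitely generated monoid, as with grid-based series \cite{vdH}. A similar finiteness underlies the openness of the Bieri--Neumann--Strebel invariant \cite{BNS}. We prove these three ingredients in the form needed. The new step is to combine them so that connectedness does the work of a rank function.

The hypothesis of Theorem~\ref{thm:B} can follow from a curvature condition. The one below is implied by negative immersions in the sense of Louder and Wilton \cite{LW}.

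\begin{maintheorem}[Negative immersions]\label{thm:C}
Let \(Z\) be a connected combinatorial \(2\)-complex. Suppose that every finite connected complex immersing in \(Z\) has negative Euler characteristic or free fundamental group. Then every crossed product of a division ring with \(\pi_1Z\) has a Hughes-free division ring of fractions.
\end{maintheorem}

One-relator groups with negative immersions are virtually special \cite{Lin}, so \cite{FS} already applies to them. Theorem~\ref{thm:C} needs no hierarchy and no residual property.

In Section~\ref{sec:dichotomy} we deduce the three theorems from one statement about expressions, Proposition~\ref{prop:main}. Sections~\ref{sec:operators}--\ref{sec:turn} prove that statement. Table~\ref{tab:notation} lists the notation.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
\(R\), \(R_H\) & the crossed product and its restriction to \(H\)\\
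\(X\), \(M_x\), \(V\) & an ordered set, its coefficient groups, and the well-ordered series\\
\(V^0\) & the series of one fixed frame for \(G\)\\
\(\langle f\rangle\), \(c(f)\) & the subgroup and the complexity of an expression \(f\)\\
\(f_\alpha\) & the coefficients of \(f\) along \(\psi:H\to A\)\\
\(P\), \(P^*\) & a finite set of positive elements of \(A\), and the monoid it generates\\
\bottomrule
\end{tabular}
\caption{Notation.}\label{tab:notation}
\end{table}

A \emph{crossed product} is a graded ring \(R=\bigoplus_{g\in G}R_g\) in which \(R_1=E\) is a division ring and every \(R_g\) contains a unit. A \emph{monomial} of degree \(g\) is a nonzero element of \(R_g\). Monomials are units. Let \(D\supset R\) be a division ring generated by \(R\), and let \(D_H\) be the division subring generated by \(R_H\). Then \(D\) is \emph{Hughes-free} if the following holds for every finitely generated \(H\le G\) and every epimorphism \(\chi:H\to\Z\). If \(t\in R_H\) is a monomial with \(\chi(\deg t)=1\), its powers are left linearly independent over \(D_{\ker\chi}\).

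We use two classical results. For a locally indicable group, a Hughes-free division ring of fractions is unique up to isomorphism over \(R\) \cite{Hu70,DHS}. Also, every locally indicable group has a \emph{Conradian} left order. This means that whenever \(C'\subsetneq C\) are convex subgroups with none between them, \(C'\) is the kernel of a nondecreasing homomorphism \(C\to\R\) \cite{Bro,Con}, \cite[Section~3.2]{DNR}.

\section{From a dichotomy to a division ring}\label{sec:dichotomy}

Fix a locally indicable group \(G\) and a crossed product \(R=E*G\). The three lemmas of this section are proved in Section~\ref{sec:operators}.

\subsection{Series and operators}

Let \(X\) be a nonempty totally ordered set, and let \((M_x)_{x\in X}\) be nonzero abelian groups. Let \(V\) be the group of formal sums \(\sum v_x\), with \(v_x\in M_x\), whose support is well-ordered. A family in \(V\) is \emph{summable} if the union of its supports is well-ordered and each \(x\) lies in only finitely many of them. It then has a coefficientwise sum.

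An additive map \(u:V\to V\) is \emph{continuous} if it takes summable families to summable families and preserves their sums. Continuous operators form a ring, and each is determined by its values on the \(M_x\).

A continuous operator \(n\) is \emph{raising} if \(nv\) is supported strictly above \(x\) for every \(v\in M_x\). A continuous operator \(u\) is \emph{monotone} if there is an order automorphism \(\lambda\) of \(X\) with the following property. For every \(x\), the series \(uv\) with \(v\in M_x\) are supported at or above \(\lambda(x)\), and \(v\mapsto(uv)_{\lambda(x)}\) is a bijection \(M_x\to M_{\lambda(x)}\). Products of monotone operators are monotone.

\begin{lemma}[Dubrovin]\label{lem:invert}
If \(n\) is raising, then \((n^kv)_{k\ge0}\) is summable for every \(v\), and \(\sum_kn^k\) is a continuous inverse of \(1-n\). Every monotone operator is bijective and has a monotone inverse.
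\end{lemma}

Suppose that \(X\) is partitioned into classes and that \(\pi\) permutes the classes. An operator \emph{follows} \(\pi\) if it takes series supported in a class \(Y\) to series supported in \(\pi(Y)\), for every \(Y\).

\begin{lemma}\label{lem:follow}
If a monotone operator follows \(\pi\), its inverse follows \(\pi^{-1}\).
\end{lemma}

\subsection{Frames}

A \emph{frame} for \(L\le G\) consists of a nonempty totally ordered set \(X\) with an order-preserving action of \(L\), and a left \(R_L\)-module \(\bigoplus_{x\in X}M_x\) with \(M_x\ne0\) and \(R_gM_x=M_{gx}\), subject to one condition.
\begin{itemize}
\item[(C)] For each nontrivial finitely generated \(H\le L\), the set \(X\) is a disjoint union of \(H\)-invariant convex subsets \(J\). Each \(J\) carries a nondecreasing map \(h:J\to\R\) and a nonzero character \(\chi:H\to\R\) such that \(h(gx)=h(x)+\chi(g)\).
\end{itemize}
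The monomials of \(R_L\) act on the series \(V\) as monotone operators. Restricting a frame to a subgroup gives a frame. So does restricting it to a nonempty invariant convex subset.

Let \(\psi:L\to A\) be a homomorphism to an abelian group with a total group order \(\prec\). A frame for \(L\) has \emph{type} \((\psi,\prec)\) if there is a nondecreasing map \(h:X\to A\) with
\begin{equation}\label{eq:type}
 h(gx)=h(x)+\psi(g)\qquad(g\in L,\ x\in X).
\end{equation}
For \(\chi:L\to\R\) and the usual order we say \emph{type \(\chi\)}. If \(\tau:A\to\R\) is a nondecreasing homomorphism, a frame of type \((\psi,\prec)\) also has type \(\tau\psi\).

\begin{lemma}\label{lem:frames}
For every \(L\le G\) and every \((\psi,\prec)\) there is a frame for \(L\) of that type, with \(X=L\) and \(M_x=R_x\).
\end{lemma}

Fix one such frame for \(G\), taking \(\psi=0\). Let \(V^0\) be its group of series.

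\subsection{The dichotomy}

An \emph{expression} is a formal term built from monomials by the operations \(f+g\), \(fg\) and \(f^{-1}\). Let \(\langle f\rangle\) be the subgroup generated by the degrees of its monomials. We say that \(f\) is \emph{over} \(L\) if \(\langle f\rangle\le L\).

We evaluate an expression on a frame from the inside out, allowing only monotone operators to be inverted. When this is possible, the value is a continuous operator. By Lemma~\ref{lem:follow} it preserves the series supported in any \(\langle f\rangle\)-invariant subset. If that subset is convex and nonempty, the restricted operator is the value of \(f\) on the restricted frame. We evaluate in a division ring in the same way, allowing only nonzero elements to be inverted.

Call \(f\) \emph{admissible} if it can be evaluated on \(V^0\), and \emph{null} if in addition its value there is zero.

\begin{proposition}[The dichotomy]\label{prop:main}
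Assume condition \textup{(iii)} of Theorem~\ref{thm:A}. Let \(f\) be an admissible expression over \(L\le G\).
\begin{enumerate}
\item On every frame for \(L\), the expression \(f\) can be evaluated. Its value is zero if \(f\) is null and is monotone otherwise.
\item In every Hughes-free division ring of fractions of \(R_L\), the expression \(f\) can be evaluated. Its value is zero if and only if \(f\) is null.
\end{enumerate}
\end{proposition}

\subsection{The three theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A} from Proposition~\ref{prop:main}]
If \(D\) is Hughes-free for a crossed product, then \(D_L\) is Hughes-free for its restriction to any subgroup \(L\). Thus (i) implies (ii), and (ii) implies (iii).

Assume (iii). Let \(D\) be the set of values on \(V^0\) of the admissible expressions. It is a ring of operators. A nonzero element of \(D\) is monotone by Proposition~\ref{prop:main}(i), so its inverse is again the value of an admissible expression. Hence \(D\) is a division ring. The map \(R\to D\) is injective, since the operator of \(r\in R\) takes \(1\in M_1\) to \(r\). For \(L\le G\), the division subring \(D_L\) consists of the values of the admissible expressions over \(L\). In particular \(D_G=D\).

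Suppose that \(\sum_id_im_i=0\), where \(d_i\in D_L\) and the monomials \(m_i\) have degrees in distinct right cosets of \(L\). Apply this operator to \(1\in M_1\). The \(i\)-th term gives a series supported in the coset \(L\deg m_i\). These cosets are disjoint, so every term vanishes at \(1\). Nonzero elements of \(D\) are bijective, so all \(d_i\) are zero. Taking \(L=\ker\chi\) and the powers of \(t\) for the \(m_i\) shows that \(D\) is Hughes-free.
\end{proof}

The last paragraph proves independence of cosets for every subgroup \(L\). Thus \(D\) is also a Linnell division ring in the sense of \cite[Section~7.2]{MD}, in agreement with \cite{Gra}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that \(R\) has no Hughes-free division ring of fractions. By Theorem~\ref{thm:A} there is a finitely generated \(H_0\) with \(b_1(H_0)=1\) such that \(R_{N(H_0)}\) has none. Apply the theorem to \(R_{N(H_0)}\) to obtain \(H_1\), and continue. This produces \eqref{eq:chain}.

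A group as in the last sentence of Theorem~\ref{thm:B} is locally indicable. Any candidate for \(H_0\) is infinite cyclic. Then \(N(H_0)=1\), and there is no \(H_1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let \(H\le\pi_1Z\) be nontrivial and finitely generated, with \(b_1(H)\le1\). Represent its generators by a combinatorial map from a finite subdivided rose to \(Z\). Finitely many relations of \(H\) already determine its abelianization. Attach van Kampen diagrams for them. This gives a finite connected complex \(Y_0\to Z\) with \(b_1(Y_0)=b_1(H)\), whose fundamental group has image \(H\).

Folding factors the map as \(Y_0\to Y\to Z\), where \(Y\) is finite and connected, the first map is onto on fundamental groups, and the second is an immersion \cite{LW}. Since \(\pi_1Y_0\to\pi_1Y\to H\) are onto, \(b_1(Y)=b_1(H)\). The Euler characteristic of \(Y\) is therefore at least \(1-b_1(H)\ge0\). By hypothesis \(\pi_1Y\) is free, and its rank is \(b_1(H)\). As \(H\) is a nontrivial quotient of it, \(b_1(H)=1\) and \(H\) is infinite cyclic. Now apply Theorem~\ref{thm:B}.
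\end{proof}

\section{Inverting operators and ordering the group}\label{sec:operators}

\begin{proof}[Proof of Lemma~\ref{lem:invert}]
We use the minimal bad sequence argument of Nash-Williams \cite{NW}. Fix a summable family \((v_i)\). A \emph{path} of length \(k\) is a tuple \((i;x_0,\ldots,x_k)\) for which the elements
\[
 w_0=(v_i)_{x_0},\qquad w_{j+1}=(nw_j)_{x_{j+1}}\quad(0\le j<k)
\]
are all nonzero. Its endpoint is \(x_k\) and its value is \(w_k\). Since \(n\) is raising, \(x_0<\cdots<x_k\).

Call an infinite sequence of distinct paths \emph{bad} if its endpoints are nonincreasing. Call a set of paths \emph{thin} if it contains no bad sequence. A set is thin exactly when its values form a summable family. The paths of length zero form a thin set. By continuity of \(n\), the one-step extensions of the members of a thin set form a thin set.

Suppose there is a bad sequence. Choose one, \(p_1,p_2,\ldots\), in which each \(p_j\) has least length among the paths that continue \(p_1,\ldots,p_{j-1}\) to a bad sequence. Let \(T\) be the set of paths obtained by deleting the last step from some \(p_j\) of positive length. If \(q_1,q_2,\ldots\) is a bad sequence in \(T\), say with \(q_1\) obtained from \(p_j\), then all its endpoints lie strictly below that of \(p_j\). Hence \(p_1,\ldots,p_{j-1},q_1,q_2,\ldots\) is bad, contrary to the choice of \(p_j\). So \(T\) is thin. But then all the \(p_j\) lie in a union of two thin sets, which is impossible.

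The values of all paths are therefore summable. By continuity, \(n^kv_i\) is the sum of the values of the paths of length \(k\) with first entry \(i\). Thus the double family \((n^kv_i)_{k,i}\) is summable. Summing in either order shows that \(\sum_kn^k\) is defined and continuous. Both its products with \(1-n\) telescope to the identity.

For a monotone \(u\), let \(u_0\) be the continuous operator given on \(M_x\) by \(v\mapsto(uv)_{\lambda(x)}\). It has a monotone inverse, and \(n=1-u_0^{-1}u\) is raising. So \(u^{-1}=(\sum_kn^k)u_0^{-1}\) exists and is monotone.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
Suppose that \(uv\) is supported in \(\pi(Y)\). Write \(v\) as the sum of its parts on the classes. By continuity \(uv\) is the sum of their images, which are supported in distinct classes. Since \(u\) is injective, only the part on \(Y\) can be nonzero.
\end{proof}

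\begin{proof}[Proof of Lemma~\ref{lem:frames}]
Choose a Conradian order on \(\ker\psi\). Declare \(g\in L\) positive if \(\psi(g)\succ0\), or if \(\psi(g)=0\) and \(g\) is positive in the kernel. The convex subgroups of this left order are those of the kernel and the preimages of those of \(\psi(L)\). Hence it is Conradian. Let \(L\) act on \(X=L\) by left multiplication. Then \(h=\psi\) satisfies \eqref{eq:type}.

To check (C), take a nontrivial finitely generated \(H\le L\) and \(x\in L\). Let \(C\) be the smallest convex subgroup containing \(x^{-1}Hx\). Convex subgroups form a chain and \(H\) is finitely generated, so the union \(C'\) of the proper convex subgroups of \(C\) does not contain \(x^{-1}Hx\). Let \(\tau:C\to\R\) be a nondecreasing homomorphism with kernel \(C'\). Put
\[
 J=xC,\qquad h(xy)=\tau(y)\quad(y\in C),\qquad \chi(g)=\tau(x^{-1}gx)\quad(g\in H).
\]
The set \(J\) is convex and \(H\)-invariant, the character \(\chi\) is nonzero, and the identity in (C) holds. On each \(H\)-orbit in \(J\) the function \(h\) is unbounded in both directions. So \(J\) is the convex hull of any such orbit, and two sets of this form are equal or disjoint.
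\end{proof}

\section{Expanding an expression}\label{sec:expand}

\subsection{Complexity and reduced expressions}

Let \(\oplus\) and \(\otimes\) be the natural sum and product of ordinals. They are associative, commutative and distributive, and they are strictly increasing in each variable on the nonzero ordinals. Define the \emph{complexity} of an expression by \(c(m)=1\) for a monomial \(m\), and
\begin{equation}\label{eq:complexity}
 c(f+g)=c(f)\oplus c(g),\qquad c(fg)=c(f)\otimes c(g),\qquad c(f^{-1})=\omega^{\omega^{c(f)}}.
\end{equation}
All values lie below \(\varepsilon_0\), so \(c(f)<c(f^{-1})\). A subexpression of \(f\) has complexity at most \(c(f)\), and one that is inverted in \(f\) has strictly smaller complexity. Cantor normal form shows that the ordinals below \(c(f^{-1})\) are closed under \(\oplus\) and \(\otimes\). Multiplication by a monomial, including \(-1\), does not change complexity.

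Let \(\psi:H\to A\) be a homomorphism to an abelian group. We define \emph{\(\psi\)-homogeneous} expressions over \(H\) and their \emph{weights} recursively. A monomial \(m\) is homogeneous of weight \(\psi(\deg m)\). A sum of two homogeneous expressions of the same weight is homogeneous of that weight. Products and inverses of homogeneous expressions are homogeneous, with weights added and negated respectively.

We also define \emph{reduced} expressions recursively. The monomials in \(E\) are reduced. If \(f,g\) are reduced and \(m\) is any monomial, then \(f+gm\), \(fg\) and \(f^{-1}\) are reduced.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item For every expression \(f\) there are a reduced expression \(f'\) and a monomial \(m\), both over \(\langle f\rangle\), with \(c(f')=c(f)\) and \(f=f'm\). The equality means that on a frame for \(\langle f\rangle\), or in a division ring containing \(R_{\langle f\rangle}\), either side can be evaluated if the other can, and the values agree.
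\item If \(f\) is \(\psi\)-homogeneous of weight \(\alpha\), then \(f'\) is over \(\ker\psi\) and \(m\) has weight \(\alpha\).
\item A reduced expression that is \(\psi\)-homogeneous is over \(\ker\psi\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \({}^mg\) for the result of replacing each monomial \(r\) of \(g\) by \(mrm^{-1}\). This preserves complexity and reducedness, and it conjugates the value. A monomial \(m\) equals \(1\cdot m\). If \(f=f'm\) and \(g=g'n\), use
\[
 f+g=\bigl(f'+g'(nm^{-1})\bigr)m,\qquad
 fg=\bigl(f'\cdot{}^mg'\bigr)(mn),\qquad
 f^{-1}=\bigl({}^{m^{-1}}\!f'\bigr)^{-1}m^{-1}.
\]
The values being inverted change only by monomial factors. Induction on the length of the expression gives (i) and (ii).

For (iii), use the same induction. In a homogeneous sum \(f+gm\), the reduced expressions \(f\) and \(g\) are over \(\ker\psi\) and so have weight zero. Hence \(m\) has weight zero. The other cases are immediate.
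\end{proof}

\subsection{An expansion that survives a change of order}

Let \((A,\prec)\) be a totally ordered abelian group and \(P\) a finite set of positive elements. Write \(P^*\) for the monoid generated by \(P\). A \emph{\(P\)-grid} is a subset of finitely many translates of \(P^*\). Dickson's lemma says that every subset of \(\mathbb N^k\) has finitely many minimal elements. It has two consequences.
\begin{itemize}
\item[(D1)] Every \(P\)-grid \(S\) lies in \(F+P^*\) for some finite \(F\subset S\). Hence \(P\)-grids are well-ordered in every group order that makes \(P\) positive.
\item[(D2)] An element of \(A\) is a sum of elements of \(P\) in only finitely many ways. Indeed, the multiplicity vectors of two different representations are incomparable, because the elements of \(P\) are positive.
\end{itemize}

\begin{lemma}[Expansion]\label{lem:expand}
Let \(f\) be admissible over \(H\). Assume that the conclusion of Proposition~\ref{prop:main}\textup{(i)} holds for all admissible expressions of complexity below \(c(f)\). Let \(\psi:H\to(A,\prec)\) be a homomorphism. There are a finite set \(P\) of positive elements, a nonempty \(P\)-grid \(S\), and admissible \(\psi\)-homogeneous expressions \(f_\alpha\) over \(H\) of weight \(\alpha\in S\), with the following properties.
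\begin{enumerate}
\item \(c(f_{\alpha_1})\oplus\cdots\oplus c(f_{\alpha_k})\le c(f)\) for distinct \(\alpha_1,\ldots,\alpha_k\in S\).
\item If \(f\) is not \(\psi\)-homogeneous, then \(c(f_\alpha)<c(f)\) for every \(\alpha\in S\).
\item Let \(\prec'\) be any total group order on \(A\) that makes \(P\) positive. On every frame for \(H\) of type \((\psi,\prec')\),
\begin{equation}\label{eq:expansion}
 fv=\sum_{\alpha\in S}f_\alpha v\qquad(v\in M_x,\ x\in X).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible expression over \(H\) of complexity at most \(c(f)\) can be evaluated on every frame for \(H\), because its inverted subexpressions have smaller complexity and are not null. Consider a frame as in (iii), with its map \(h\). By Lemma~\ref{lem:follow}, a homogeneous expression of weight \(\alpha\) takes series supported in the fiber \(h^{-1}(\beta)\) to series supported in \(h^{-1}(\beta+\alpha)\). Thus \eqref{eq:expansion} specifies the part of \(fv\) on each fiber. By continuity it then holds for every \(v\) supported in a single fiber.

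We construct coefficients for all subexpressions of \(f\), by induction on their length, enlarging \(P\) as we go. A homogeneous subexpression is its own only coefficient. Suppose from now on that the subexpression is not homogeneous.

\emph{Sums and products.} Put
\begin{equation}\label{eq:sum-product}
 (a+b)_\alpha=a_\alpha+b_\alpha,\qquad
 (ab)_\gamma=\sum_{\alpha+\beta=\gamma}a_\alpha b_\beta ,
\end{equation}
omitting absent terms. The second sum is finite by (D2). The new index sets are the union and the sum of the old ones, so they are \(P\)-grids. Property (iii) follows from continuity, and (i) follows from distributivity of \(\otimes\) over \(\oplus\).

If there are at least two new indices, (ii) follows from (i). If there is only one, then \(a\) and \(b\) each have just one coefficient, and for a sum their indices agree. One of \(a,b\) is then not homogeneous. Its coefficient has smaller complexity, and strict monotonicity of \(\oplus\) and \(\otimes\) gives (ii).

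\emph{Inverses.} Consider \(a^{-1}\), with \(a\) not homogeneous. We have \(c(a_\alpha)<c(a)<c(f)\), so the hypothesis applies to \(a\) and to every \(a_\alpha\). Let \(S'\) be the set of indices for which \(a_\alpha\) is not null. The other coefficients vanish on every frame. Since \(a\) is monotone on the frame of type \((\psi,\prec)\) given by Lemma~\ref{lem:frames}, the set \(S'\) is nonempty.

Let \(\mu\) be its least element. By (D1), \(S'\setminus\{\mu\}\subset F+P^*\) for a finite \(F\subset S'\setminus\{\mu\}\). Add the positive elements \(F-\mu\) to \(P\). Now every element of
\[
 B=(S'-\mu)\setminus\{0\}
\]
is a nonempty sum of elements of \(P\). Define
\begin{equation}\label{eq:inverse}
 (a^{-1})_{\gamma-\mu}
 =\sum_{\substack{k\ge0,\ \beta_1,\ldots,\beta_k\in B\\ \beta_1+\cdots+\beta_k=\gamma}}
 (-a_\mu^{-1}a_{\mu+\beta_1})\cdots(-a_\mu^{-1}a_{\mu+\beta_k})\,a_\mu^{-1}
\end{equation}
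whenever the sum is nonempty. It is finite by (D2), and the new indices lie in \(-\mu+P^*\). The expression is admissible because \(a_\mu\) is monotone on \(V^0\).

Take a frame as in (iii) for the enlarged \(P\). The operator \(n=1-a_\mu^{-1}a\) has coefficients \(-a_\mu^{-1}a_{\mu+\beta}\) for \(\beta\in B\). Every such \(\beta\) is positive for \(\prec'\), so \(n\) is raising. Lemma~\ref{lem:invert} gives \(a^{-1}=\sum_kn^ka_\mu^{-1}\). Its parts on the fibers are \eqref{eq:inverse}. This proves (iii).

Finally \(c(a_\mu)<c(a)\) gives \(c(a_\mu^{-1})<c(a^{-1})\). The other factors in \eqref{eq:inverse} also have complexity below \(c(a^{-1})\). The ordinals below \(c(a^{-1})\) are closed under \(\oplus\) and \(\otimes\), which proves (i) and (ii).
\end{proof}

\section{Turning the character}\label{sec:turn}

We prove both parts of Proposition~\ref{prop:main} together, by induction on \(c(f)\). The induction hypothesis already shows that \(f\) can be evaluated on all the frames and in all the division rings concerned. By Lemma~\ref{lem:reduce}(i) we may assume that \(f\) is reduced. Put \(H=\langle f\rangle\). Frames and Hughes-free division rings restrict to subgroups, so we may assume that \(L=H\).

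If \(H=1\), the value of \(f\) is one fixed element of \(E\) in every evaluation, and both assertions are clear. Assume that \(H\ne1\). By Lemma~\ref{lem:reduce}(iii), \(f\) is not homogeneous for any nonzero \(\psi:H\to A\). The coefficients \(f_\alpha\) in Lemma~\ref{lem:expand} therefore have smaller complexity, and the induction hypothesis applies to them.

\subsection{One character at a time}

Fix such a family of coefficients, and consider any frame to which Lemma~\ref{lem:expand}(iii) applies. If every \(f_\alpha\) is null, then \(f\) is zero on the frame. Otherwise (D1) gives a \(\prec'\)-least index \(\mu\) for which \(f_\mu\) is not null. The operator \(f_\mu\) is monotone, and the other nonzero terms of \eqref{eq:expansion} lie in higher fibers. So \(f\) is monotone.

Apply this with \(A=\R\). For each nonzero \(\chi:H\to\R\), either \(f\) is zero on all frames of type \(\chi\) or it is monotone on all of them. Such frames exist by Lemma~\ref{lem:frames}, so exactly one alternative holds. In the first case we say that \(f\) \emph{vanishes along} \(\chi\). This is unchanged when \(\chi\) is multiplied by a positive number.

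More generally, take the coefficients of \(f\) for some \(\psi:H\to(A,\prec)\), and an order \(\prec'\) making the associated set \(P\) positive. Let \(\tau:(A,\prec')\to\R\) be a nondecreasing homomorphism with \(\tau\psi\ne0\). Testing on a frame of type \((\psi,\prec')\) gives
\begin{equation}\label{eq:test}
 f\text{ vanishes along }\tau\psi
 \quad\Longleftrightarrow\quad
 \text{every }f_\alpha\text{ is null}.
\end{equation}

\subsection{Nearby characters}

\begin{lemma}\label{lem:clopen}
The set of characters along which \(f\) vanishes is open and closed in \(\Hom(H,\R)\setminus\{0\}\).
\end{lemma}

\begin{proof}
Otherwise there are nonzero characters \(\chi_j\to\chi\) such that each \(\chi_j\) satisfies the opposite alternative to \(\chi\). Let \(\psi:H\to A\) be the map onto the largest free abelian quotient, and regard the characters as defined on \(A\). Choose a total group order \(\prec_j\) on \(A\) for which \(\chi_j\) is nondecreasing.

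Since \(A\) is countable, we may pass to a subsequence on which the sign of each element of \(A\) is eventually constant. The limiting signs define a total group order \(\prec\). If \(\chi(\alpha)>0\), then \(\chi_j(\alpha)>0\) for large \(j\), so \(\alpha\succ0\). Hence \(\chi\) is nondecreasing for \(\prec\).

Apply Lemma~\ref{lem:expand} to \((\psi,\prec)\). The set \(P\) is finite, so it is positive for \(\prec_j\) when \(j\) is large. Now \eqref{eq:test} applies to \(\chi\) and to \(\chi_j\) with the same coefficients \(f_\alpha\). These characters satisfy the same alternative, a contradiction.
\end{proof}

\subsection{Opposite characters}

Let \(\chi:H\to\Z\) be an epimorphism with kernel \(N\), and let \(t\) be a monomial of weight \(1\). Suppose that \(R_N\) has a Hughes-free division ring of fractions \(D_N\). Conjugation by \(t\) permutes the monomials of \(R_N\) and induces an automorphism of \(N\). By Hughes's uniqueness theorem it extends to an automorphism \(\sigma\) of \(D_N\). The skew Laurent polynomial ring \(D_N[t^{\pm1};\sigma]\) contains \(R_H\). It is an Ore domain, and we write \(Q\) for its division ring of fractions.

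\begin{lemma}\label{lem:ore}
The expression \(f\) can be evaluated in \(Q\). The following are equivalent: its value in \(Q\) is zero; it vanishes along \(\chi\); it vanishes along \(-\chi\).
\end{lemma}

\begin{proof}
Let \(e\) be an admissible \(\chi\)-homogeneous expression over \(H\) of weight \(\alpha\), with \(c(e)\le c(f)\). By Lemma~\ref{lem:reduce}, \(e=e'm\) with \(e'\) over \(N\) and \(c(e')=c(e)\). Part (ii) of the induction hypothesis shows that \(e'\) can be evaluated in \(D_N\). So \(e\) has a value in \(D_Nt^\alpha\). If \(c(e)<c(f)\), the same hypothesis shows that this value is zero exactly when \(e\) is null.

Embed \(Q\) in the Laurent series ring \(D_N((t;\sigma))\), and take the coefficients of Lemma~\ref{lem:expand} for \(\chi:H\to\Z\). We claim that every subexpression \(a\) of \(f\) can be evaluated in \(Q\), and that its Laurent series is the sum of the values of the \(a_\alpha\). This has just been shown when \(a\) is homogeneous. The rules \eqref{eq:sum-product} are those for adding and multiplying series. Suppose that a nonhomogeneous \(a\) is inverted. Its coefficients have complexity below \(c(f)\), so those with nonzero value are exactly those indexed by \(S'\). Thus its series is nonzero, with leading term \(a_\mu\), and \eqref{eq:inverse} is the usual formula for the inverse. The claim follows by induction on length.

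All \(f_\alpha\) have complexity below \(c(f)\). Hence \(f\) is zero in \(Q\) exactly when they are all null. By \eqref{eq:test} this says that \(f\) vanishes along \(\chi\). Replacing \(\chi,t\) by \(-\chi,t^{-1}\) leaves \(Q\) unchanged and gives the other equivalence.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[Completion of Proposition~\ref{prop:main}]
We first show that \(f\) vanishes along all nonzero characters of \(H\) or along none. Local indicability gives \(b_1(H)\ge1\). If \(b_1(H)\ge2\), the space \(\Hom(H,\R)\setminus\{0\}\) is connected, and Lemma~\ref{lem:clopen} applies. If \(b_1(H)=1\), every nonzero character is a positive multiple of one of the two epimorphisms \(\pm\chi:H\to\Z\). Condition (iii) of Theorem~\ref{thm:A} supplies \(D_{N(H)}\), and Lemma~\ref{lem:ore} applies. This is the only use of that condition.

Now take any frame for \(H\), and partition its ordered set as in (C). Each part \(J\) is a frame whose type is a nonzero character, and the value of \(f\) restricts to its value on \(J\). If \(f\) vanishes along all characters, it is zero on every \(M_x\), and hence zero. If it vanishes along none, it is monotone on every \(J\). The parts are convex, so the associated order automorphisms combine to one of \(X\). Thus \(f\) is monotone on the whole frame. Applying this to \(V^0\) shows that the first case occurs exactly when \(f\) is null. This proves (i).

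For (ii), let \(D\) be a Hughes-free division ring of fractions of \(R_H\). Choose an epimorphism \(\chi:H\to\Z\), with kernel \(N\), and a monomial \(t\) of weight \(1\). Conjugation by \(t\) preserves \(D_N\). By Hughes-freeness, \(D_N\) and \(t^{\pm1}\) generate a skew Laurent polynomial ring, so \(D\) contains its division ring of fractions \(Q\). By Lemma~\ref{lem:ore}, \(f\) is zero in \(D\) exactly when it vanishes along \(\chi\). By (i), this happens exactly when \(f\) is null.
\end{proof}

\section{What a counterexample would have to do}\label{sec:open}

\subsection{A one-sided identity}

The proof determines the form of the first possible failure.

\begin{proposition}\label{prop:failure}
Let \(G\) be locally indicable, and suppose that \(R=E*G\) has no Hughes-free division ring of fractions. Then there are a finitely generated \(H\le G\) with \(b_1(H)=1\), an epimorphism \(\chi:H\to\Z\), and an expression over \(H\) that is zero on every frame of type \(\chi\) and monotone on every frame of type \(-\chi\).
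\end{proposition}

\begin{proof}
The construction in Section~\ref{sec:dichotomy} used only the conclusion of Proposition~\ref{prop:main}. That conclusion must therefore fail. Choose a reduced counterexample \(f\) of least complexity, and put \(H=\langle f\rangle\). All of Section~\ref{sec:turn} applies, apart from the one use of condition (iii). Hence \(b_1(H)=1\), and \(f\) vanishes along exactly one of the two epimorphisms \(H\to\Z\).
\end{proof}

We do not know how to exclude such an expression. Lemma~\ref{lem:ore} does so by means of the Ore condition. The Euclidean algorithm behind that condition inverts elements over \(N(H)\) whose complexity can exceed \(c(f)\), so the induction does not reach them.

\subsection{The orderability test of Mghirbi and Douglas}

In \cite[Section~7.3]{MD} the authors construct, for each prime \(p\), groups \(U_T\) that embed in the multiplicative group of no division ring of characteristic \(p\). Each \(U_T\) maps onto a finitely generated group \(P_T\) with bi-orderable kernel. They observe that a left order on \(P_T\) would answer Problem~1.6 negatively. Theorem~\ref{thm:B} restricts any attempt to obtain that order from local indicability.

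\begin{corollary}
If one of these groups \(P_T\) is locally indicable, it contains an infinite sequence of subgroups satisfying \eqref{eq:chain}.
\end{corollary}

\begin{proof}
Let \(K\) be the bi-orderable kernel. The algebra \(\F_p[K]\) has a Hughes-free division ring of fractions \(D_K\), namely the division ring it generates in the Mal'cev--Neumann series; see \cite{JZ}. By uniqueness, conjugation by \(U_T\) extends to \(D_K\). Thus \(\F_p[U_T]\) embeds in a crossed product \(D_K*P_T\). If \(P_T\) had no such sequence, Theorem~\ref{thm:B} would embed this crossed product in a division ring of characteristic \(p\). Its multiplicative group would contain \(U_T\), a contradiction.
\end{proof}

\end{document}
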